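# A short proof of the Joseph–Lundgren theorem for the Lane–Emden system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Dupaigne and Ghergu proved that, for $p\ge q\ge1$, a positive radial solution of $-\Delta u=v^p$, $-\Delta v=u^q$ in $\mathbb R^N$ is stable exactly when $N\ge 11$ and $(p,q)$ lies on or above the Joseph–Lundgren curve, and that it then lies below the singular solution. We give a short, self-contained proof by calculus and the strong maximum principle for the Laplacian. One further inequality extends the theorem to the case $q<1$, which their result does not cover.

## 1. Introduction

Let $N\ge1$ and $p\ge q>0$. We consider classical solutions of

$$-\Delta u=v^p,\qquad -\Delta v=u^q,\qquad u,v>0\quad\text{in }\mathbb R^N. \tag{1}$$

Being positive, they are smooth. For functions $P,Q\ge0$, let $L(P,Q)$ denote the linear system

$$-\Delta\phi=P\psi,\qquad -\Delta\psi=Q\phi .$$

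A $C^2$ pair is a *supersolution* if both equations hold with $\ge$, and a *subsolution* if both hold with $\le$. It is *positive* if both components are. A solution of (1) is *stable* if $L(pv^{p-1},qu^{q-1})$ has a positive supersolution in $\mathbb R^N$, not necessarily radial.

Write $r=|x|$. If $(u,v)$ is a radial solution of (1), then

$$N\ge3,\qquad pq>1,\qquad \alpha+\beta\le N-2,\qquad\text{where }\ \alpha=\frac{2(p+1)}{pq-1},\quad \beta=\frac{2(q+1)}{pq-1}, \tag{2}$$

and

$$u+r|u'|\le Cr^{-\alpha},\qquad v+r|v'|\le Cr^{-\beta}. \tag{3}$$

These facts are classical (Mitidieri [10], Serrin–Zou [12]); the appendix recalls their proof. By (2), the numbers $S=\alpha(N-2-\alpha)$ and $T=\beta(N-2-\beta)$ are positive. Let $(a,b)$ be the unique positive solution of

$$aS=b^p,\qquad bT=a^q. \tag{4}$$

Since $p\beta=\alpha+2$ and $q\alpha=\beta+2$, the *singular solution* $(u_s,v_s)=(ar^{-\alpha},br^{-\beta})$ solves the system in $\mathbb R^N\setminus\{0\}$. The Joseph–Lundgren condition is

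$$\Big[\frac{(N-2)^2-(\alpha-\beta)^2}{4}\Big]^2\ge pq\,ST. \tag{JL}$$

**Theorem A** (Chen–Dupaigne–Ghergu [2]). *Let $p\ge q\ge1$.*

*(i) If $N\ge11$ and (JL) holds, then every radial solution of (1) is stable and satisfies $u<u_s$ and $v<v_s$ in $\mathbb R^N\setminus\{0\}$.*

*(ii) If $N\le10$, or if $N\ge11$ and (JL) fails, then (1) has no stable radial solution.*

### Previous work

The scalar case goes back to Joseph–Lundgren [8]; see also Gui–Ni–Wang [6]. The case $q=1$ is due to Karageorgis [9]. Cowan [3] treated $N\le10$, $q\ge2$ without radial symmetry.

The only proof of the whole of Theorem A that I know of is the original one.

- For (i), it orders four radii attached to $u_s-u$, $v_s-v$ and their derivatives, and then applies a Wronskian inequality.
- For (ii), it first proves that the singular solution is unstable, using the sharp weighted Rellich inequality of Caldiroli–Musina [1] and principal eigenvalue theory for cooperative systems [13]. It then uses minimal solutions, a case analysis of five successive sign changes, Newtonian potentials and a blow-down argument.

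Devine and Karageorgis [4] extend the inequalities in (i) to Hénon weights by what they call a minor modification of the original proof. By a further analysis in Emden–Fowler variables, they show that $u/u_s$ and $v/v_s$ increase to $1$ under (JL) when $p,q\ge1$. Dupaigne, Ghergu and Hajlaoui [5] use integral estimates to extend (ii) to nonradial solutions if $N\le10$, and to asymptotically homogeneous solutions if $N\ge11$. For $q<1$ there are Liouville theorems by Mtiri–Ye [11] and Huang–Zou [7], but I know of no sharp classification of the stable radial solutions.

### What is new

We give a short proof of the following statement.

**Theorem 1.** *Let $p\ge q>0$ and let $(u,v)$ be a radial solution of (1). The following are equivalent:*

*(a) condition (JL) holds;*

*(b) $u<u_s$ and $v<v_s$ in $\mathbb R^N\setminus\{0\}$;*

*(c) $(u,v)$ is stable;*

*(d) $\alpha u+ru'>0$ and $\beta v+rv'>0$ in $\mathbb R^N$.*

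*Moreover, (a) implies $N\ge11$.*

This contains Theorem A. Part (i) is (a) ⇒ (b), (c), and part (ii) is (c) ⇒ (a) ⇒ $N\ge11$.

Sections 2 and 3 give the complete proof for $q\ge1$. It uses no Rellich inequality, eigenvalue problem, minimal solution, potential representation or blow-down. One first-zero observation (Lemma 3) replaces both case analyses of [2]. Section 4, which is not needed for Theorem A, treats $q<1$. To my knowledge, the result itself is new in that range.

Several ingredients are borrowed. Lemma 2 is the standard maximum principle for cooperative systems (cf. [13]). The pair of powers and the convexity inequality in Step 1 come from [2]. Differentiating along the scaling and comparing with an oscillating Euler equation are classical devices for scalar equations. We prove everything we use from these sources.

## 2. Two lemmas

**Lemma 2** (maximum principle). *Let $D\subset\mathbb R^N$ be bounded, open and connected. Let $(\phi,\psi)$ be a positive supersolution and $(f,g)$ a subsolution of $L(P,Q)$ in $D$. If $\limsup f/\phi\le0$ and $\limsup g/\psi\le0$ at every point of $\partial D$, then $f,g\le0$ in $D$.*

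*Proof.* Otherwise $\max(f/\phi,\,g/\psi)$ attains a maximum $M>0$ at some $x_0\in D$, say with $f(x_0)=M\phi(x_0)$. The function $M\phi-f$ is nonnegative, vanishes at $x_0$, and satisfies

$$-\Delta(M\phi-f)\ge P\,(M\psi-g)\ge0 .$$

By the strong maximum principle $f/\phi\equiv M$, contradicting the boundary condition. ∎

To apply Lemma 2 in a ball, we need a sphere on which *both* components are nonpositive. The next lemma provides one.

**Lemma 3** (first zeros). *Let $f,g\in C^2(\mathbb R^N\setminus\{0\})$ be radial. Assume that*

- *$f,g>0$ near $0$, and $r^{N-1}f',\ r^{N-1}g'\to0$ as $r\to0$;*
- *$f,g\to0$ as $r\to\infty$;*
- *$-\Delta f>0$ wherever $g>0$, and $-\Delta g>0$ wherever $f>0$.*

*Then either $f,g>0$ for all $r>0$, or $f(R)\le0$ and $g(R)\le0$ for some $R>0$.*

*Proof.* Let $R_0,R\in(0,\infty]$ be the first zeros of $f$ and $g$, with value $\infty$ if there is none. By symmetry assume $R_0\le R$. On $(0,R)$ we have $g>0$, hence $(r^{N-1}f')'<0$, hence $f'<0$. If $R=\infty$, then $f$ decreases strictly to $0$, so both functions are positive. If $R<\infty$, then $f(R)\le f(R_0)=0=g(R)$. ∎

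## 3. Proof of Theorem 1 for $q\ge1$

### The constants

Put

$$d=\tfrac12(N-2-\alpha-\beta)\ge0,\qquad m=\alpha+d,\qquad n=\beta+d .$$

Then $m+n=N-2$ and $m-n=\alpha-\beta$. For every $s\in\mathbb C$,

$$-\Delta r^{-s}=s\,(m+n-s)\,r^{-s-2}. \tag{5}$$

With $K_1=pb^{p-1}$ and $K_2=qa^{q-1}$ we have

$$pv_s^{p-1}=K_1r^{n-m-2},\qquad qu_s^{q-1}=K_2r^{m-n-2}. \tag{6}$$

By (4), $K_1K_2=pq\,ST$. Therefore

$$\text{(JL)}\iff K_1K_2\le m^2n^2 .$$

Using $p\beta=\alpha+2$ and $q\alpha=\beta+2$, we also find

$$\begin{aligned}K_1K_2&=(\alpha+2)(\alpha+2d)\cdot(\beta+2)(\beta+2d)\\&=\big(m^2+2\alpha+d(4-d)\big)\cdot\big(n^2+2\beta+d(4-d)\big).\end{aligned}$$

This exceeds $m^2n^2$ when $0\le d\le4$. So (JL) forces $d>4$, and then $N=2+\alpha+\beta+2d>10$. This proves the last assertion of the theorem.

### The two pairs

Define

$$(U,V)=(u_s-u,\ v_s-v),\qquad (y,z)=(\alpha u+x\cdot\nabla u,\ \beta v+x\cdot\nabla v).$$

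Conditions (b) and (d) say, respectively, that these pairs are positive.

The first pair tends to $+\infty$ at the origin and satisfies $-\Delta U=v_s^p-v^p$ and $-\Delta V=u_s^q-u^q$. Since $t^p$ and $t^q$ are convex,

$$pv^{p-1}V\le-\Delta U\le pv_s^{p-1}V,\qquad qu^{q-1}U\le-\Delta V\le qu_s^{q-1}U. \tag{7}$$

The second pair is smooth, and positive at the origin. It is the derivative at $\lambda=1$ of the family of solutions $(\lambda^\alpha u(\lambda x),\lambda^\beta v(\lambda x))$, so

$$-\Delta y=pv^{p-1}z,\qquad-\Delta z=qu^{q-1}y\qquad\text{in }\mathbb R^N. \tag{8}$$

Both pairs tend to $0$ at infinity by (3). Also $r^{N-1}U'$ and $r^{N-1}V'$ tend to $0$ at the origin, because $\alpha,\beta<N-2$. Hence **Lemma 3 applies to both pairs.**

### Step 1: (a) ⇒ (b)

By (5), (6) and $K_1K_2\le m^2n^2$, the pair

$$(\phi,\psi)=(K_1r^{-m},\ mn\,r^{-n})$$

is a positive supersolution of $L(pv_s^{p-1},qu_s^{q-1})$ in $\mathbb R^N\setminus\{0\}$. By (7), $(U,V)$ is a subsolution. As $r\to0$, the ratios $U/\phi$ and $V/\psi$ are $O(r^d)$, so they tend to $0$.

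If (b) fails, Lemma 3 gives $R$ with $U(R),V(R)\le0$. Lemma 2 then gives $U\le0$ in the punctured ball $B_R\setminus\{0\}$. This is false near the origin.

### Step 2: each of (b) and (c) implies (d)

If (d) fails, Lemma 3 gives $R$ with $y(R),z(R)\le0$. We apply Lemma 2 to the solution $(y,z)$ of $L(pv^{p-1},qu^{q-1})$.

- Under (c), take $D=B_R$ and the positive supersolution given by stability.
- Under (b), take $D=B_R\setminus\{0\}$ and the pair $(U,V)$. It is a positive supersolution by (7), and $y/U,\ z/V\to0$ at the origin.

In both cases $y\le0$ in $D$, contradicting $y(0)=\alpha u(0)>0$.

### Step 3: (d) ⇒ (c)

By (8), the positive pair $(y,z)$ is itself the supersolution required for stability.

### Step 4: (d) ⇒ (a)

By (d) the functions $r^\alpha u$ and $r^\beta v$ increase, and by (3) they have finite limits $\tilde a,\tilde b>0$. As $r\to\infty$,

$$-u'(r)=r^{1-N}\int_0^r t^{N-1}v^p\,dt\sim\frac{\tilde b^{\,p}\,r^{-\alpha-1}}{N-2-\alpha},\qquad\text{so}\qquad u(r)=-\int_r^\infty u'\,dt\sim\frac{\tilde b^{\,p}}{S}\,r^{-\alpha}.$$

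Thus $\tilde aS=\tilde b^{\,p}$, and likewise $\tilde bT=\tilde a^{\,q}$. Comparing with (4), we get $u\sim u_s$ and $v\sim v_s$ at infinity.

Suppose that (JL) fails, that is, $K_1K_2>m^2n^2$. Then we can choose $\tau>0$, $0<k_1<K_1$ and $0<k_2<K_2$ such that

$$k_1k_2=(m^2+\tau^2)(n^2+\tau^2)=|\mu|^2,\qquad\text{where }\mu=(m+i\tau)(n-i\tau).$$

By (6), (8) and the asymptotics just proved, $(y,z)$ is a positive supersolution of $L(k_1r^{n-m-2},\,k_2r^{m-n-2})$ for large $r$.

The factor $s(m+n-s)$ in (5) equals $\mu$ at $s=m+i\tau$ and $\bar\mu$ at $s=n+i\tau$. So the same linear system has the solution

$$f=\operatorname{Re}\big(k_1r^{-m-i\tau}\big),\qquad g=\operatorname{Re}\big(\mu\, r^{-n-i\tau}\big).$$

At $r_j=e^{j\pi/\tau}$ both $f$ and $g$ have the sign $(-1)^j$, because $\operatorname{Re}\mu=mn+\tau^2>0$. For large odd $j$, Lemma 2 gives $f\le0$ in the annulus $r_j<r<r_{j+2}$. But $f(r_{j+1})>0$, a contradiction.

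We have shown (a) ⇒ (b) ⇒ (d) ⇒ (a) and (c) ⇔ (d). This proves Theorem 1 for $q\ge1$, and with it Theorem A. ∎

## 4. The case $q<1$

The assumption $q\ge1$ was used only for (7), in Steps 1 and 2. In general, $p\ge q$ and $pq>1$ give $p>1$, and a geometric mean restores the convexity.

**Lemma 4.** *Let $p\ge1$ and $pq\ge1$. Let $(u_0,v_0)$ and $(u_1,v_1)$ be positive solutions of the equations in (1) on an open set, and put $w=u_0^{1-1/p}u_1^{1/p}$. Then $\big(p(w-u_0),\ v_1-v_0\big)$ is a supersolution of $L(pv_0^{p-1},qu_0^{q-1})$.*

*Proof.* Let $\theta=1/p$. The function $(s,t)\mapsto s^{1-\theta}t^\theta$ is concave. The chain rule and the weighted arithmetic–geometric mean inequality therefore give

$$-\Delta w\ge w\Big((1-\theta)\frac{v_0^p}{u_0}+\theta\,\frac{v_1^p}{u_1}\Big)\ge w\Big(\frac{v_0^p}{u_0}\Big)^{1-\theta}\Big(\frac{v_1^p}{u_1}\Big)^{\theta}=v_0^{p-1}v_1 .$$

Hence $-\Delta\big(p(w-u_0)\big)\ge pv_0^{p-1}(v_1-v_0)$. Next, $u_1=u_0\,(w/u_0)^p$, so Bernoulli's inequality gives

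$$-\Delta(v_1-v_0)=u_0^q\big((w/u_0)^{pq}-1\big)\ge qu_0^{q-1}\cdot p(w-u_0).\qquad∎$$

Lemma 3 still applies to $(U,V)$ and $(y,z)$, since its hypotheses do not involve convexity. Only the two applications of Lemma 2 that relied on (7) need to change.

*In Step 1*, replace $U$ by $U_1=p\,(u_s-u_s^{1-1/p}u^{1/p})$. Apply Lemma 4 with $(u_0,v_0)=(u_s,v_s)$ and $(u_1,v_1)=(u,v)$, and change signs. This shows that $(U_1,V)$ is a subsolution of $L(pv_s^{p-1},qu_s^{q-1})$. The function $U_1$ has the same sign as $U$ and is $O(r^{-\alpha})$ at the origin, so the same contradiction follows.

*In Step 2, under (b)*, replace $U$ by $U_2=p\,(u^{1-1/p}u_s^{1/p}-u)$. Lemma 4 with the two solutions interchanged shows that $(U_2,V)$ is a supersolution of $L(pv^{p-1},qu^{q-1})$. Both components are positive and tend to $+\infty$ at the origin, so again the same contradiction follows.

The rest of Section 3 is unchanged. This proves Theorem 1 for all $p\ge q>0$. ∎

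## Appendix. Proof of the classical facts (2) and (3)

Let $(u,v)$ be a radial solution of (1), with $p,q>0$. The function $r^{N-1}u'$ decreases strictly from $0$, so $u'<0$ for $r>0$. Likewise $v'<0$. If $N\le2$, then $ru'\le u'(1)<0$ for $r\ge1$, which forces $u\to-\infty$. Hence $N\ge3$.

The function $h=ru'+(N-2)u$ satisfies $h'=r\Delta u<0$. If $h(r_0)<0$ for some $r_0$, then $ru'\le h(r_0)$ for $r\ge r_0$, and again $u\to-\infty$. So $h\ge0$. Since $v$ decreases,

$$\frac{r^2v^p}{N}\le r^{2-N}\int_0^r t^{N-1}v^p\,dt=-ru'\le(N-2)u .$$

Likewise $r^2u^q/N\le-rv'\le(N-2)v$. Combining these inequalities,

$$u^{pq-1}\le Cr^{-2(p+1)},\qquad v^{pq-1}\le Cr^{-2(q+1)} .$$

As $u$ is bounded, letting $r\to\infty$ shows that $pq>1$. The bounds (3) follow.

Finally, let $c=N/(q+1)$ and consider the Pohozaev function

$$E=r^N\Big(u'v'+\frac{u^{q+1}}{q+1}+\frac{v^{p+1}}{p+1}\Big)+r^{N-1}\big(c\,uv'+(N-2-c)\,u'v\big).$$

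Using (1) and $(p+1)\beta=(q+1)\alpha=\alpha+\beta+2$, we find

$$E'=\Big(\frac N{p+1}+\frac N{q+1}-N+2\Big)r^{N-1}v^{p+1}=\frac{2(\alpha+\beta+2-N)}{\alpha+\beta+2}\,r^{N-1}v^{p+1}.$$

If $\alpha+\beta>N-2$, then $E$ increases strictly from $E(0)=0$, while (3) gives $E=O(r^{N-2-\alpha-\beta})\to0$ at infinity. This is impossible, so $\alpha+\beta\le N-2$. ∎

## References

[1] P. Caldiroli, R. Musina, *Rellich inequalities with weights*, Calc. Var. Partial Differential Equations 45 (2012), 147–164.

[2] W. Chen, L. Dupaigne, M. Ghergu, *A new critical curve for the Lane–Emden system*, Discrete Contin. Dyn. Syst. 34 (2014), 2469–2479; arXiv:1302.4685.

[3] C. Cowan, *Liouville theorems for stable Lane–Emden systems and biharmonic problems*, Nonlinearity 26 (2013), 2357–2371; arXiv:1207.1081.

[4] D. Devine, P. Karageorgis, *Stability of positive radial steady states for the parabolic Hénon–Lane–Emden system*, arXiv:2406.14997.

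[5] L. Dupaigne, M. Ghergu, H. Hajlaoui, *Asymptotically homogeneous solutions of the supercritical Lane–Emden system*, arXiv:2312.07097.

[6] C. Gui, W.-M. Ni, X. Wang, *On the stability and instability of positive steady states of a semilinear heat equation in $\mathbb R^n$*, Comm. Pure Appl. Math. 45 (1992), 1153–1181.

[7] L.-H. Huang, W. Zou, *Liouville-type theorems for stable solutions of the Hénon–Lane–Emden system*, J. London Math. Soc., doi:10.1112/jlms.70412; arXiv:2512.16566.

[8] D. D. Joseph, T. S. Lundgren, *Quasilinear Dirichlet problems driven by positive sources*, Arch. Rational Mech. Anal. 49 (1972/73), 241–269.

[9] P. Karageorgis, *Stability and intersection properties of solutions to the nonlinear biharmonic equation*, Nonlinearity 22 (2009), 1653–1661; arXiv:0707.3450.

[10] E. Mitidieri, *Nonexistence of positive solutions of semilinear elliptic systems in $\mathbb R^N$*, Differential Integral Equations 9 (1996), 465–479.

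[11] F. Mtiri, D. Ye, *Liouville theorems for stable at infinity solutions of Lane–Emden system*, arXiv:1802.09004.

[12] J. Serrin, H. Zou, *Non-existence of positive solutions of Lane–Emden systems*, Differential Integral Equations 9 (1996), 635–653.

[13] G. Sweers, *Strong positivity in $C(\overline\Omega)$ for elliptic systems*, Math. Z. 209 (1992), 251–271.
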